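\documentclass[10pt, a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\title[Perfect and Cohen-Macaulay DG Modules]
{Short Proofs for Perfect and Cohen-Macaulay DG Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{conv}[equation]{Convention}
\numberwithin{equation}{section}

\newcommand{\opn}{\operatorname}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Ho}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\rest}{\operatorname{rest}}
\newcommand{\ot}{\otimes}
\newcommand{\Lot}{\otimes^{\mathrm{L}}}
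\newcommand{\mrm}[1]{\mathrm{#1}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\rmitem}[1]{\item[\textup{(#1)}]}
\newcommand{\tri}{\xrightarrow{\vartriangle}}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of two theorems of Yekutieli on
commutative DG rings. The first characterizes perfect DG modules; in
particular it says that geometrically perfect and algebraically perfect DG
modules are the same. Our proof removes basis elements one at a time, using
coverings by two open sets. It assumes neither the case of rings nor any
result on compact objects. The second theorem says that restriction along a
homomorphism that is surjective on $\Ho^0$ is fully faithful on
Cohen-Macaulay DG modules. We deduce a stronger form of it from one
distinguished triangle, without tilting DG modules or derived Picard groups.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
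\section{Introduction}

This paper is about {\em commutative DG rings}, in the sense of Yekutieli's
paper \cite{Ye1}: DG rings $A = \bigoplus_{i \leq 0} A^i$ that are graded
commutative, and whose odd elements have square zero. We write
$\bar{A} := \Ho^0(A)$, and $\D(A)$ is the derived category of DG $A$-modules.
The superscripts $-$, $+$ and $\mrm{b}$ refer to boundedness of cohomology.
The subscript $\mrm{f}$ means that each cohomology module is finitely
generated over $\bar{A}$.

Our first aim is a simpler proof of the leading theorem of \cite{Ye1}, which
is Theorem 0.2 there. It compares two notions. A DG module is
{\em geometrically perfect} if it has finite semi-free models locally on
$\opn{Spec} \bar{A}$ (Definition \ref{dfn:geom}). It is
{\em algebraically perfect} if it lies in the smallest triangulated
subcategory of $\D(A)$ that contains $A$ and is closed under direct summands.

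\begin{thm} \label{thm:perf}
For a DG module $P$ over a commutative DG ring $A$, conditions
\textup{(i)--(iv)} are equivalent.
\begin{enumerate}
\rmitem{i} $P$ is geometrically perfect.
\rmitem{ii} $P \in \D^-(A)$, and $\bar{A} \Lot_A P$ is geometrically perfect
over $\bar{A}$.
\rmitem{iii} The evaluation morphism
\[ \psi_{P,M,N} : \RHom_A(P, M) \Lot_A N \to \RHom_A(P, M \Lot_A N) \]
is an isomorphism for all $M, N \in \D(A)$.
\rmitem{iv} $P$ is algebraically perfect.
\end{enumerate}
When $A$ is cohomologically pseudo-noetherian, they are also equivalent
to\textup{:}
\begin{enumerate}
\rmitem{v} $P \in \D^-_{\mrm{f}}(A)$, and the projective dimension of $P$
relative to $\D(A)$ is finite.
\end{enumerate}
\end{thm}

The proof in \cite{Ye1} constructs \v{C}ech resolutions, whose exactness comes
from a lemma on way-out functors. It shows that compactness is a local
property, and that compact objects are bounded above. It then calls on two
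outside theorems: the characterization of perfect complexes over a ring
\cite{SGA6}, and the fact that compact objects are algebraically perfect
\cite{BV}. Another route to such statements is induction on Tor-amplitude, as
in To\"en-Vaqui\'e \cite{TV}, Antieau-Gepner \cite[Section 2]{AG} and Lurie
\cite[Section 7.2.4]{Lu}; Minamoto \cite{Mi} argues similarly with projective
dimension. That induction ends at a projective $\bar{A}$-module. So it needs
the comparison of flat, projective and locally free modules, and the passage
between projective objects over $\bar{A}$ and over $A$.

We use none of these results. The main step is Proposition \ref{prop:key}.
Suppose $\bar{A} \Lot_A P$ is a direct summand of a finite free complex. Split
a basis element of top degree into its two components. The coefficients of the
basis element in these components add up to $1$, so locally one of the
components is itself a basis element, and it can be divided out. This one
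argument gives both (ii) $\Rightarrow$ (i) and (iv) $\Rightarrow$ (i). The
other implications take a paragraph each, and the case of rings is proved
along with the rest.

Our second aim is the theorem that, according to its introduction, \cite{Ye1}
was written to prove (Theorems 0.8 and 8.7 there). Here
$\rest_f : \D(B) \to \D(A)$ denotes restriction along $f : A \to B$. Dualizing
and Cohen-Macaulay (CM) DG modules are recalled in Definition \ref{dfn:cm}.

\begin{thm} \label{thm:cm}
Let $f : A \to B$ be a homomorphism of commutative DG rings with $\Ho^0(f)$
surjective. Assume that $B$ is cohomologically pseudo-noetherian, with a
dualizing DG module $R$. Let $M, N \in \D^{\mrm{b}}_{\mrm{f}}(B)$, and assume
that $M$ is CM with respect to $R$.
\begin{enumerate}
\item Every isomorphism $\rest_f(M) \cong \rest_f(N)$ in $\D(A)$ is the
restriction of a unique isomorphism $M \cong N$ in $\D(B)$. In particular, if
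there is such an isomorphism, then $N$ is CM with respect to $R$.
\item If $N$ is CM with respect to $R$, then $\rest_f$ gives a bijection
\[ \Hom_{\D(B)}(M, N) \to
\Hom_{\D(A)} \bigl( \rest_f(M), \rest_f(N) \bigr) . \]
\end{enumerate}
\end{thm}

This is stronger than the original, where $A$ too must be cohomologically
pseudo-noetherian and have a dualizing DG module. The proof in \cite{Ye1},
which is the only one we know, compares dualizing DG modules over $A$ and over
$B$. It rests on their classification by the derived Picard group, on the
computation of that group, and on Theorem \ref{thm:perf}. Instead we show that
restriction preserves the lowest nonzero $\Ext$ module (Proposition
\ref{prop:ext}). Duality is used only to see that there are no negative
$\Ext$ modules between CM DG modules.

Section \ref{sec:fin} contains the background. Theorem \ref{thm:perf} is
proved in Sections \ref{sec:loc} and \ref{sec:perf}. Theorem \ref{thm:cm} is
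proved in Section \ref{sec:cm}, which depends only on Section \ref{sec:fin}.
Borrowed ideas are credited in Remarks \ref{rem:key}, \ref{rem:perf} and
\ref{rem:cm}. We do not treat the theorems of \cite{Ye1} on tilting DG
modules, on existence and classification of dualizing DG modules, or on
rigidity.

\section{Finite Semi-Free DG Modules} \label{sec:fin}

\begin{conv}
All DG rings are commutative, and so nonpositive. We denote by
$\D^{\leq m}(A)$ and $\D^{\geq m}(A)$ the subcategories of DG modules with
cohomology in degrees $\leq m$ and $\geq m$ respectively. We write
$\Ext^i_A(M, N) := \Hom_{\D(A)}(M, N[i])$, and we identify $\Ho^m(M)$ with
$\Hom_{\D(A)}(A[-m], M)$.
\end{conv}

The material in this section is standard. A DG $A$-module is {\em semi-free}
if its underlying graded module has a homogeneous basis $\bigcup_j X_j$, where
$\varnothing = X_{-1} \subseteq X_0 \subseteq X_1 \subseteq \cdots$ and
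$\d(X_j)$ lies in the span of $X_{j-1}$. We take for granted only the
following foundations; see \cite[Section 3]{Ke} or \cite{Ye2}.
\begin{itemize}
\item Each DG module $M$ has a semi-free resolution. If $M \in \D^{\leq m}(A)$,
the resolution can be chosen to vanish in degrees $> m$.
\item Semi-free DG modules are K-projective and K-flat, so they compute
$\RHom$ and $\Lot$. These functors satisfy the usual adjunction formulas.
\end{itemize}
Resolving $M$, and replacing $N$ by a smart truncation, we obtain for
$M \in \D^{\leq m}(A)$:
\begin{equation} \label{eqn:bounds}
\begin{aligned}
N \in \D^{\leq n}(A) \ &\Longrightarrow \ M \Lot_A N \in \D^{\leq m+n}(A) , \\
N \in \D^{\geq n}(A) \ &\Longrightarrow \ \RHom_A(M, N) \in \D^{\geq n-m}(A) .
\end{aligned}
\end{equation}

A DG module is {\em finite semi-free} if its underlying graded module has a
finite homogeneous basis. Because $A$ is nonpositive, the differential of a
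basis element involves only basis elements of higher degree. So such a DG
module is semi-free, and it is obtained from $A$ by finitely many shifts and
cones.

\begin{lem} \label{lem:fin}
The objects isomorphic to finite semi-free DG modules form a triangulated
subcategory of $\D(A)$. Their direct summands are exactly the algebraically
perfect DG modules.
\end{lem}

\begin{proof}
A morphism in $\D(A)$ between finite semi-free DG modules is represented by a
homomorphism, and the cone of this homomorphism has a finite basis. The direct
summands form a triangulated subcategory too: the cone of $\phi : P \to Q$ is
a direct summand of the cone of
$\phi \oplus 0 : P \oplus P' \to Q \oplus Q'$.
\end{proof}

\begin{dfn} \label{dfn:dim}
Let $A$ be a DG ring, and let $P, R \in \D(A)$.
\begin{enumerate}
\item $A$ is {\em cohomologically pseudo-noetherian} if $\bar{A}$ is
noetherian and $A \in \D_{\mrm{f}}(A)$.
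\item $P$ has {\em finite projective dimension relative to $\D(A)$} if there
is an integer $d \geq 0$ such that, for all $n$, the functor $\RHom_A(P, -)$
sends $\D^{\leq n}$ into $\D^{\leq n+d}$ and $\D^{\geq n}$ into
$\D^{\geq n-d}$.
\item $R$ has {\em finite injective dimension relative to $\D(A)$} if there is
an integer $d \geq 0$ such that, for all $n$, the functor $\RHom_A(-, R)$
sends $\D^{\leq n}$ into $\D^{\geq -n-d}$ and $\D^{\geq n}$ into
$\D^{\leq -n+d}$.
\end{enumerate}
\end{dfn}

\begin{lem} \label{lem:approx}
Let $A$ be cohomologically pseudo-noetherian, and let
$M \in \D^-_{\mrm{f}}(A)$. For each integer $n$ there is a distinguished
triangle $G \to M \to M' \tri$ with $G$ finite semi-free and
$M' \in \D^{\leq n}(A)$.
\end{lem}

\begin{proof}
For $n \gg 0$ take $G := 0$. Suppose the triangle is given for $n$. The
category $\D_{\mrm{f}}(A)$ is triangulated and contains $A$, so it contains
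$M'$. Hence there is a morphism $A[-n]^{\oplus r} \to M'$, with $r$ finite,
that is surjective on $\Ho^n$. Its cone $M''$ is in $\D^{\leq n-1}(A)$. By the
octahedral axiom and Lemma \ref{lem:fin}, the composed morphism $M \to M''$
gives a triangle for $n - 1$.
\end{proof}

\section{Localization and Reduction} \label{sec:loc}

Let $A$ be a DG ring. For $s \in \bar{A}$, let $A_s$ be the DG ring obtained
by inverting all elements of $A^0$ that become units in $\bar{A}_s$. These are
the divisors of the lifts of powers of $s$, so $A_s$ is the localization used
in \cite{Ye1}. For a DG module $M$ we write $M_s := A_s \ot_A M$. Since
localization is exact, $\Ho(M_s) = \Ho(M)_s$.

\begin{dfn} \label{dfn:geom}
A DG $A$-module $P$ is {\em geometrically perfect} if there are
$s_1, \ldots, s_n$ generating the unit ideal of $\bar{A}$, such that each
$P_{s_i}$ is isomorphic in $\D(A_{s_i})$ to a finite semi-free DG module.
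\end{dfn}

This property is local: if $s_1, \ldots, s_n$ generate the unit ideal, and
each $P_{s_i}$ is geometrically perfect over $A_{s_i}$, then $P$ is
geometrically perfect. Indeed, every principal open set in
$\opn{Spec} \bar{A}_s$ is defined by some $t \in \bar{A}$, and
$(A_s)_t = A_{st}$.

The {\em reduction} of $P \in \D(A)$ is
$\bar{P} := \bar{A} \Lot_A P \in \D(\bar{A})$. Reduction is a triangulated
functor, and it commutes with localization.

\begin{lem} \label{lem:top}
If $P \in \D^-(A)$ and $\bar{P} \in \D^{\leq m}(\bar{A})$, then
$P \in \D^{\leq m}(A)$, and reduction gives a bijection
$\Ho^m(P) \to \Ho^m(\bar{P})$.
\end{lem}

\begin{proof}
Take the least $n \geq m$ such that $P \in \D^{\leq n}(A)$. We may assume that
$P$ is semi-free and vanishes in degrees $> n$, and that
$\bar{P} = \bar{A} \ot_A P$. The homomorphism $P \to \bar{P}$ is surjective.
Its kernel in degree $n$ is $\d(A^{-1}) \cdot P^n = \d(A^{-1} \cdot P^n)$,
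which consists of coboundaries. So $\Ho^n(P) \to \Ho^n(\bar{P})$ is bijective.
If $n > m$ this gives $\Ho^n(P) = 0$, contrary to the choice of $n$.
\end{proof}

\begin{prop} \label{prop:key}
Let $P \in \D^-(A)$. Suppose there is an isomorphism
$G \cong \bar{P} \oplus Q$ in $\D(\bar{A})$, where $G$ is a finite semi-free
DG $\bar{A}$-module. Then $P$ is geometrically perfect.
\end{prop}

\begin{proof}
We use induction on the size $r$ of a basis of $G$, for all DG rings at once.
If $r = 0$ then $\bar{P} = 0$, and $P = 0$ by Lemma \ref{lem:top}.

Suppose $r > 0$, and let $x$ be a basis element of the highest degree $m$. All
elements of $G^m$ are cocycles, and
$\Ho^m(G) = \Ho^m(\bar{P}) \oplus \Ho^m(Q)$. So in $G^m$ we can write
\[ x = y + z , \qquad [y] \in \Ho^m(\bar{P}) , \quad [z] \in \Ho^m(Q) . \]
Let $s, t \in \bar{A}$ be the coefficients of $x$ in $y$ and in $z$. Then
$s + t = 1$. Since the conclusion is local, we can pass to $A_s$ and to $A_t$,
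and thus assume that $s$ or $t$ is invertible.

\medskip \noindent
Case 1: $t$ is invertible. Then $z$ can replace $x$ in the basis. So
$z : \bar{A}[-m] \to G$ is injective, and its cokernel $G / \bar{A} z$ has a
basis of size $r - 1$. As a morphism to $\bar{P} \oplus Q$ in $\D(\bar{A})$,
it has components $0$ and $[z]$. Therefore
\[ G / \bar{A} z \cong
\bar{P} \oplus \cone \bigl( [z] : \bar{A}[-m] \to Q \bigr) , \]
and $P$ is geometrically perfect by induction.

\medskip \noindent
Case 2: $s$ is invertible. In the same way, $G / \bar{A} y$ has a basis of
size $r - 1$, and
\[ G / \bar{A} y \cong
\cone \bigl( [y] : \bar{A}[-m] \to \bar{P} \bigr) \oplus Q . \]
Being a summand of $G$, the object $\bar{P}$ is in $\D^{\leq m}(\bar{A})$. By
Lemma \ref{lem:top}, $[y]$ is the reduction of a morphism $A[-m] \to P$.
Complete the latter to a distinguished triangle $A[-m] \to P \to P' \tri$.
Then $P' \in \D^-(A)$, and its reduction is the cone of $[y]$. By induction
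$P'$ is geometrically perfect. By Lemma \ref{lem:fin} so is $P$, with the same
covering.
\end{proof}

\begin{rem} \label{rem:key}
Lifting classes of top degree and passing to the cone is the method of
\cite[Propositions 3.1 and 3.3]{Ye1}, where $Q = 0$. The alternative ``$s$ or
$1 - s$ is invertible'' is familiar from constructive algebra, where it is
applied to a diagonal entry of an idempotent matrix to show that projective
modules are locally free; see \cite{LQ}. The proof above combines the two.
\end{rem}

\section{Characterizations of Perfect DG Modules} \label{sec:perf}

In this section we take $P$ and $N$ to be semi-free, as we may. Then
$\psi_{P,M,N}$ is represented by the homomorphism
\begin{equation} \label{eqn:psi}
\Hom_A(P, M) \ot_A N \to \Hom_A(P, M \ot_A N)
\end{equation}
that sends $\alpha \ot u$ to the map
$p \mapsto (-1)^{\deg(u) \deg(p)} \alpha(p) \ot u$.

\begin{proof}[Proof of Theorem \textup{\ref{thm:perf}}]
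(i) $\Rightarrow$ (ii): Let $s_1, \ldots, s_n$ be as in Definition
\ref{dfn:geom}. Each $\Ho(P)_{s_i}$ is bounded above, and hence so is
$\Ho(P)$. The reduction of a finite semi-free model of $P_{s_i}$ is a finite
semi-free model of $\bar{P}_{s_i}$.

\medskip \noindent
(ii) $\Rightarrow$ (i): Apply Proposition \ref{prop:key}, with $Q = 0$, on
each member of a covering on which $\bar{P}$ has finite semi-free models.

\medskip \noindent
(iv) $\Rightarrow$ (i): By Lemma \ref{lem:fin}, $P$ is a direct summand of a
finite semi-free DG $A$-module. So $P \in \D^-(A)$, and Proposition
\ref{prop:key} applies.

\medskip \noindent
(i) $\Rightarrow$ (iii): Let $s_1, \ldots, s_n$ be as in Definition
\ref{dfn:geom}, and fix $N$. The DG modules $M$ for which $\psi_{P,M,N}$ is an
isomorphism form a triangulated subcategory $\mathsf{E} \subseteq \D(A)$.

Every DG $A_{s_i}$-module $M$ is in $\mathsf{E}$. Indeed, for such $M$ the
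homomorphism (\ref{eqn:psi}) coincides with the one for $P_{s_i}$, $M$ and
$N_{s_i}$ over $A_{s_i}$. There we can replace $P_{s_i}$ by a finite semi-free
DG module, and then (\ref{eqn:psi}) is bijective.

For arbitrary $M$ we use induction on the number of indices $i$ such that
$\Ho(M)_{s_i} \neq 0$. If there are none, then $\Ho(M) = 0$ and
$M \in \mathsf{E}$. Otherwise choose such an index $i$, and let $M'$ be the
cone of $M \to M_{s_i}$. Then $\Ho(M')_{s_i} = 0$, and $\Ho(M')_{s_j} = 0$
whenever $\Ho(M)_{s_j} = 0$. So $M' \in \mathsf{E}$ by induction. Since
$M_{s_i} \in \mathsf{E}$, we get $M \in \mathsf{E}$.

\medskip \noindent
(iii) $\Rightarrow$ (iv): Take $M := A$ and $N := P$ in (\ref{eqn:psi}). As
this is a quasi-isomorphism, $\opn{id}_P$ is homotopic to the image $\phi$ of
a cocycle $\sum_{k=1}^l \alpha_k \ot p_k$. The homomorphism $\phi : P \to P$
takes values in $\sum_k A p_k$.

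Each basis element of $P$ lies in a DG submodule spanned by finitely many
basis elements. This follows by induction on the index $j$ of the set $X_j$
containing it, because its differential involves only finitely many elements
of $X_{j-1}$. Hence $p_1, \ldots, p_l$ lie in a finite semi-free DG submodule
$G \subseteq P$. Thus $\opn{id}_P$ factors through $G$ in $\D(A)$, and $P$ is
a direct summand of $G$.

\medskip
Conditions (i)--(iv) are now known to be equivalent. For the rest of the proof
$A$ is cohomologically pseudo-noetherian.

\medskip \noindent
(iv) $\Rightarrow$ (v): Condition (v) holds for $A$, and it is preserved by
shifts, cones and direct summands.

\medskip \noindent
(v) $\Rightarrow$ (iv): Let $d$ be as in Definition \ref{dfn:dim}(2). Lemma
\ref{lem:approx} gives a distinguished triangle $G \to P \to P' \tri$ with $G$
finite semi-free and $P' \in \D^{\leq -d-1}(A)$. Then
$\RHom_A(P, P') \in \D^{\leq -1}(A)$, so the morphism $P \to P'$ is zero.
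Therefore $P$ is a direct summand of $G$.
\end{proof}

\begin{rem} \label{rem:perf}
In (i) $\Rightarrow$ (iii), the idea of treating DG $A_{s_i}$-modules first is
from \cite[Lemma 5.7]{Ye1}. The cones that take the place of the \v{C}ech
resolution are, up to shift, the factors of the stable Koszul complex of local
cohomology. The proof of (iii) $\Rightarrow$ (iv) is the classical dual basis
argument, carried out up to homotopy; cf.\ \cite[Part III]{KM}. The splitting
argument for (v) $\Rightarrow$ (iv) is standard too.
\end{rem}

\section{Restriction and Cohen-Macaulay DG Modules} \label{sec:cm}

Throughout this section $f : A \to B$ is a homomorphism of DG rings such that
$\Ho^0(f)$ is surjective. We omit $\rest_f$ from the notation for objects. The
first two results need no finiteness assumptions.

\begin{prop} \label{prop:ext}
Let $M \in \D^-(B)$ and $N \in \D^+(B)$, and let $n$ be an integer such that
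$\Ext^i_A(M, N) = 0$ for all $i < n$. Then
\[ \rest_f : \Ext^i_B(M, N) \to \Ext^i_A(M, N) \]
is bijective for all $i \leq n$.
\end{prop}

\begin{proof}
We fix $N$ and $n$, and use induction on an integer $m$ such that
$M \in \D^{\leq m}(B)$. For $m \ll 0$, both sides vanish in degrees $i \leq n$
by (\ref{eqn:bounds}).

For the induction step, complete the counit of adjunction to a distinguished
triangle
\[ M' \to B \Lot_A M \to M \tri \]
in $\D(B)$. Applying $\Hom_{\D(B)}(-, N[i])$, and using adjunction, we get
exact sequences
\begin{equation} \label{eqn:les}
\Ext^{i-1}_B(M', N) \to \Ext^i_B(M, N) \xrightarrow{\rest_f}
\Ext^i_A(M, N) \to \Ext^i_B(M', N) .
\end{equation}
So it suffices to show that $\Ext^i_B(M', N) = 0$ for $i \leq n$.

Let $C \in \D(A)$ be the cone of $f$. Because $\Ho^0(f)$ is surjective,
$C \in \D^{\leq -1}(A)$. In $\D(A)$ the counit has the section
$f \Lot_A \opn{id}_M : M \to B \Lot_A M$. Hence $M'$ is isomorphic in $\D(A)$
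to the cone of this section, namely to $C \Lot_A M$. Now (\ref{eqn:bounds})
gives $M' \in \D^{\leq m-1}(B)$, and also
\[ \RHom_A(M', N) \cong \RHom_A \bigl( C, \RHom_A(M, N) \bigr)
\in \D^{\geq n+1}(A) . \]
Thus the induction hypothesis applies to $M'$, and for $i \leq n$ it yields
\[ \Ext^i_B(M', N) \cong \Ext^i_A(M', N) = 0 . \qedhere \]
\end{proof}

\begin{cor} \label{cor:ext}
Let $M \in \D^-(B)$ and $N \in \D^+(B)$. If $\Ext^i_B(M, N) = 0$ for all
$i < 0$, then $\Ext^i_A(M, N) = 0$ for all $i < 0$.
\end{cor}

\begin{proof}
Otherwise, by (\ref{eqn:bounds}), there is a least $n < 0$ with
$\Ext^n_A(M, N) \neq 0$. Proposition \ref{prop:ext} then gives
$\Ext^n_B(M, N) \neq 0$.
\end{proof}

\begin{dfn} \label{dfn:cm}
Let $B$ be cohomologically pseudo-noetherian.
\begin{enumerate}
\item A DG module $R \in \D_{\mrm{f}}(B)$ is {\em dualizing} if its injective
dimension relative to $\D(B)$ is finite, and the canonical morphism
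$B \to \RHom_B(R, R)$ is an isomorphism. We then write $D := \RHom_B(-, R)$.
\item A DG module $M \in \D^{\mrm{b}}_{\mrm{f}}(B)$ is {\em CM with respect to
$R$} if the cohomology of $D(M)$ is a finitely generated $\bar{B}$-module
concentrated in degree $0$.
\end{enumerate}
\end{dfn}

\begin{lem} \label{lem:neg}
If $M$ and $N$ are CM with respect to $R$, then $\Ext^i_B(M, N) = 0$ for all
$i < 0$.
\end{lem}

\begin{proof}
We first check that the biduality morphism $\eta_N : N \to D(D(N))$ is an
isomorphism. By definition $\eta_B$ is an isomorphism, and hence so is
$\eta_G$ for every finite semi-free $G$. Given $n$, take a triangle
$G \to N \to N' \tri$ as in Lemma \ref{lem:approx}. With $d$ as in Definition
\ref{dfn:dim}(3), both $N'$ and $D(D(N'))$ are in $\D^{\leq n+2d}(B)$. So for
$i > n + 2d + 1$ the homomorphism $\Ho^i(\eta_N)$ is identified with the
bijection $\Ho^i(\eta_G)$. Since $n$ is arbitrary, $\eta_N$ is an isomorphism.

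By adjunction it follows that
\[ \RHom_B(M, N) \cong \RHom_B \bigl( M, D(D(N)) \bigr) \cong
\RHom_B \bigl( D(N), D(M) \bigr) . \]
The last object is in $\D^{\geq 0}(B)$ by (\ref{eqn:bounds}).
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:cm}}]
(1) By Lemma \ref{lem:neg} and Corollary \ref{cor:ext} we have
$\Ext^i_A(M, M) = 0$ for $i < 0$. Let $\theta : M \to N$ be an isomorphism in
$\D(A)$. Then $\Ext^i_A(M, N) = 0$ for $i < 0$ as well. Proposition
\ref{prop:ext}, with $n = 0$, shows that $\theta = \rest_f(\phi)$ for a unique
morphism $\phi : M \to N$ in $\D(B)$. As $\Ho(\phi) = \Ho(\theta)$ is
bijective, $\phi$ is an isomorphism.

\medskip \noindent
(2) By Lemma \ref{lem:neg} and Corollary \ref{cor:ext} we have
$\Ext^i_A(M, N) = 0$ for $i < 0$. Apply Proposition \ref{prop:ext} with
$n = 0$.
\end{proof}

\begin{rem} \label{rem:cm}
The triangle in the proof of Proposition \ref{prop:ext} is the first step of
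the classical bar resolution of $M$ relative to $A$. The proposition is a
change of rings statement of a familiar kind, and it may be known to experts;
our point is that it implies Theorem \ref{thm:cm}. The first paragraph of the
proof of Lemma \ref{lem:neg} is the usual argument for biduality; cf.\
\cite[Section V.2]{RD} and \cite[Proposition 7.2]{Ye1}.

Restriction along $A \to \bar{A}$ has been studied by Shaul \cite{Sh}. He
shows that it is not full unless $A \to \bar{A}$ is a quasi-isomorphism, and
that it can fail to be faithful. So the bound $i \leq n$ in Proposition
\ref{prop:ext} cannot be dropped. He also proves, by means of stratification,
that this restriction detects the vanishing of $\RHom$ when $\Ho(A)$ is
bounded and $\bar{A}$ is noetherian.
\end{rem}

\end{document}
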